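\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\var}{Var}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tQ}{\widetilde Q}

\title[Polymers on hierarchical lattices: a short proof]{A short proof of the free energy bounds for directed polymers on hierarchical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Lacoin and Moreno on directed polymers with site disorder on the diamond lattice with $b$ branches of $s$ edges. It says that the quenched and annealed free energies differ at every temperature exactly when $b\le s$, and it bounds their difference at high temperature. The original percolation argument is replaced by one pointwise inequality, and the tilts of the environment by one weighted count of sites. The only tools are the inequalities of Jensen, Chebyshev and Cauchy--Schwarz. As a complement, we close the gap between the two original bounds for $b=s$.
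\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the model}

Directed polymers in random environment go back to Huse and Henley \cite{HH}, and their analogue on diamond lattices to Derrida and Griffiths \cite{DGr} and Cook and Derrida \cite{CD}. A diamond lattice has two parameters $b$ and $s$. The cases $b<s$, $b=s$ and $b>s$ play the roles of the transverse dimensions $d=1$, $d=2$ and $d\ge3$.

Lacoin and Moreno \cite{LM} proved that, with disorder on the sites, the quenched and annealed free energies differ at every temperature if and only if $b\le s$. They found the order of the difference at high temperature for $b<s$, and two bounds of different orders for $b=s$. Later work on this model \cite{ACK,CL} describes the partition function when the temperature grows with the size of the system. The methods of \cite{LM} were carried over to $\mathbb Z^d$ in \cite{Lac}. For $d=2$ they were refined in \cite{BL,BCT,BN}, and the free energy is now known there up to a constant factor.

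The proof in \cite{LM} has two halves. The lower bound on the free energy combines a variance estimate with supercritical percolation, the central limit theorem, and the convergence in probability of the free energy, which comes from a martingale concentration inequality. The upper bound combines fractional moments with a change of measure, as in \cite{GLT}. It uses one tilt of the environment for $b<s$, a second one for $b=s$, and a further argument when the environment is not Gaussian. We simplify both halves.
\begin{itemize}
\item For the lower bound, we use a second branch of the lattice to protect the first one against small values. This gives a contracting recursion for the lower tail of the partition function. Percolation, the central limit theorem and concentration are no longer needed.
\item For the upper bound, we count the sites whose Boltzmann weight exceeds its mean. One computation with independent Bernoulli variables then covers every $b\le s$, every temperature and every law of the environment.
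\end{itemize}

We now define the model. Fix integers $b,s\ge2$. The graph $D_0$ is a single edge, and $D_{n+1}$ is obtained by substituting for each edge of $D_n$ a bundle of $b$ parallel branches, each with $s$ edges. Let $V_i$ be the set of sites created at step $i\ge1$. Let $\Gamma_n$ be the set of directed paths joining the two ends of $D_n$, a path being identified with its $s^n-1$ interior sites. For $1\le i\le n$ and $g\in\Gamma_n$,
\begin{equation}\label{count}
|V_i|=(s-1)s^{i-1}b^i,\qquad |g\cap V_i|=(s-1)s^{i-1}.
\end{equation}

The sites carry i.i.d.\ variables $\omega_z$, and $Q$ denotes both their law and the expectation. As in \cite{LM}, a generic one, $\omega$, has mean $0$ and variance $1$, and $\lambda(\beta):=\log Qe^{\beta\omega}$ is finite for all $\beta>0$. We do not assume negative exponential moments. For $\beta>0$ put
\[
Z_n=\sum_{g\in\Gamma_n}\exp\Big(\beta\sum_{z\in g}\omega_z\Big),\qquad
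A_z=e^{\beta\omega_z-\lambda(\beta)},\qquad
W_n=\frac{Z_n}{QZ_n}=\frac1{|\Gamma_n|}\sum_{g\in\Gamma_n}\prod_{z\in g}A_z .
\]
The quenched and annealed free energies are
\[
p(\beta)=\lim_{n\to\infty}s^{-n}Q\log Z_n,\qquad
f(\beta)=\lim_{n\to\infty}s^{-n}\log QZ_n=\lambda(\beta)+\frac{\log b}{s-1},
\]
and we study their difference
\[
F(\beta):=f(\beta)-p(\beta)=-\lim_{n\to\infty}s^{-n}Q\log W_n .
\]
Since $D_{n+1}$ is $D_1$ with a copy of $D_n$ in place of each edge, we have $W_0=1$ and, in law,
\begin{equation}\label{rec}
W_{n+1}=\frac1b\sum_{i=1}^bX_i,\qquad
X_i=\prod_{j=1}^sW_n^{(i,j)}\prod_{j=1}^{s-1}A^{(i,j)} .
\end{equation}
Here all the factors are independent copies of $W_n$ or of $A=e^{\beta\omega-\lambda(\beta)}$.

\section{Results}

The letter $C$ denotes a positive constant that depends only on $b$, $s$ and the law of $\omega$. Its value may change from line to line.

\begin{theorem}[Lacoin and Moreno]\label{main}
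The limit $F(\beta)$ exists, is nonnegative, and has the following properties.
\begin{itemize}
\item[(i)] If $b\le s$, then $F(\beta)>0$ for all $\beta>0$. If $b>s$, then $F(\beta)=0$ for all small $\beta$.
\item[(ii)] If $b<s$ and $\alpha=(\log s-\log b)/\log s$, then for all $\beta\in(0,1]$,
\[
C^{-1}\beta^{2/\alpha}\le F(\beta)\le C\beta^{2/\alpha}.
\]
\item[(iii)] If $b=s$, then for all $\beta\in(0,1]$,
\[
\exp\Big(-\frac C{\beta^2}\Big)\le F(\beta)\le C\exp\Big(-\frac1{C\beta}\Big).
\]
\end{itemize}
\end{theorem}

\begin{rem}
Items (ii) and (iii) are Theorems 2.10 and 2.11 of \cite{LM}. They are printed there with $\lambda-p$ in place of $f-p$, that is, without the entropy term $\log b/(s-1)$. The other results of \cite{LM}, such as concentration, strict convexity and the fluctuation bounds, are neither used nor reproved here.
\end{rem}

The method also shows that the upper bound in (iii) has the correct form. We have not found the following statement in the literature.

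\begin{theorem}\label{sharp}
If $b=s$, then
\[
\lim_{\beta\to0}\beta\log F(\beta)=-\kappa_s\log s,\qquad
\kappa_s=\frac{\pi\sqrt s}{\sqrt2\,(s-1)} .
\]
\end{theorem}

The proofs are arranged as follows.
\begin{itemize}
\item Section \ref{sec:fin} bounds $F$ in terms of a single finite system.
\item Sections \ref{sec:low} and \ref{sec:up} prove the two halves of Theorem \ref{main}. They rely on no outside result.
\item Section \ref{sec:marg} proves Theorem \ref{sharp}. It is not needed for Theorem \ref{main}.
\end{itemize}

\section{Finite volume bounds on the free energy}\label{sec:fin}

Write $\log^-x=\max(-\log x,0)$ and $\lambda=\lambda(\beta)\ge0$, and set
\[
\ell_n=Q\log^-W_n,\qquad u_n=Q\sqrt{W_n}.
\]
The next lemma is essentially in \cite[Section 3 and Proposition 5.1]{LM}. We include its proof.

\begin{lemma}\label{finite}
The limit $F(\beta)\ge0$ exists, and for every $n\ge0$,
\begin{equation}\label{sandwich}
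-s^{-n}\log(bu_n^2)\le F(\beta)\le s^{-n}(\lambda+\ell_n).
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{rec}, concavity gives $\log W_{n+1}\ge b^{-1}\sum_i\log X_i$. As $Q\log A=-\lambda$, this yields
\[
\lambda-Q\log W_{n+1}\le s(\lambda-Q\log W_n).
\]
So $s^{-n}(\lambda-Q\log W_n)$ is nonincreasing, and it is nonnegative because $QW_n=1$. This proves the existence of $F$ and the second inequality.

Next, $(\sum_iX_i)^{1/2}\le\sum_iX_i^{1/2}$ and $Q\sqrt A\le1$ give $u_{n+1}\le\sqrt b\,u_n^s$. Since $s\ge2$, we get $bu_{n+1}^2\le(bu_n^2)^s$. For $m\ge n$, Jensen's inequality now gives
\[
Q\log W_m\le\log(bu_m^2)\le s^{m-n}\log(bu_n^2).
\]
Divide by $s^m$ and let $m\to\infty$.
\end{proof}

The law of the environment will enter through two quantities,
\[
\sigma^2=\var A,\qquad \tau=Q(A-1)^+ .
\]
Both are positive for every $\beta>0$, because $A$ has mean one and is not constant. For $\beta\le1$ we have $|e^{\beta\omega}-1|\le\beta|\omega|e^{\omega^+}$, and this bound is square integrable. By dominated convergence, $(A-1)/\beta$ is continuous on $(0,1]$ with values in $L^2$, and it tends to $\omega$ in $L^2$ as $\beta\to0$. Hence $\sigma/\beta\to1$ and $\tau/\beta\to Q\omega^+>0$, and
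\begin{equation}\label{site}
\sigma\le C\beta,\qquad \tau\ge\beta/C\qquad\text{for }\beta\in(0,1].
\end{equation}
Finally we put $\rho=s/b$, so that $\rho=s^\alpha$ when $b<s$.

\section{Second moment and lower bounds on $p$}\label{sec:low}

In this section $\beta\le1$. By \eqref{rec}, the variance $v_n=\var W_n$ satisfies
\begin{equation}\label{var}
v_0=0,\qquad v_{n+1}=\frac{(1+\sigma^2)^{s-1}(1+v_n)^s-1}{b}.
\end{equation}
The right side increases with $v_n$, so $(v_n)$ is nondecreasing. We fix $\delta=1/(8bs)$.

\subsection{From the variance to the free energy}

The following proposition replaces the percolation argument. Using independent branches to improve a lower tail is a familiar idea for negative moments of multiplicative cascades, see \cite{Mol}.

\begin{proposition}\label{tail}
If $v_n\le\delta$, then $\ell_n\le C$ and $F(\beta)\le Cs^{-n}$.
\end{proposition}

\begin{proof}
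Let $k<n$ and write $W_{k+1}=b^{-1}\sum_iX_i$ as in \eqref{rec}. If $X_2\ge1/2$, then $W_{k+1}\ge1/(2b)$. Otherwise we use $W_{k+1}\ge X_1/b$. In both cases
\begin{equation}\label{key}
\log^-W_{k+1}\le\log(2b)+\ind_{\{X_2<1/2\}}\log^-X_1 .
\end{equation}
The two factors in the last term are independent. Chebyshev's inequality gives
\[
Q(X_2<1/2)\le4\var X_2=4bv_{k+1}\le\frac1{2s}.
\]
Also $Q\log^-X_1\le s(\ell_k+a)$, where $a:=1+\lambda(1)\ge Q\log^-A$. Taking expectations in \eqref{key},
\[
\ell_{k+1}\le\log(2b)+\tfrac12(\ell_k+a).
\]
As $\ell_0=0$, induction gives $\ell_n\le2\log(2b)+a$. The bound on $F$ follows from \eqref{sandwich}.
\end{proof}

\subsection{Growth of the variance}

By \eqref{site} and \eqref{var}, there is a constant $K$ such that
\begin{equation}\label{quad}
v_{n+1}\le\rho v_n+K(v_n^2+\beta^2)\qquad\text{whenever }v_n\le\delta .
\end{equation}

\begin{proof}[Proof of the upper bounds on $F$ in Theorem \ref{main}]
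Suppose first that $b>s$, and let $\delta'=\min(\delta,(1-\rho)/(2K))$. If $K\beta^2\le(1-\rho)\delta'/2$, then \eqref{quad} keeps $v_n$ in $[0,\delta']$ for all $n$. Proposition \ref{tail} then gives $F(\beta)=0$.

Now let $b\le s$, and define
\[
N=N(\beta)=\min\{n: v_n>\delta\}.
\]
This is finite, since $v_{n+1}\ge v_n+\sigma^2/b$. Proposition \ref{tail} with $n=N-1$ gives
\begin{equation}\label{upperN}
F(\beta)\le Cs^{-N}.
\end{equation}
To estimate $N$, put $y_n=v_n+h$, where $h=K\beta^2/(\rho-1)$ if $\rho>1$ and $h=\beta$ if $\rho=1$. For $n<N$, \eqref{quad} gives $y_{n+1}\le\rho y_n+Ky_n^2$ in both cases. Hence $1/y_{n+1}\ge1/(\rho y_n)-K$, and by iteration
\[
\frac1\delta\ge\frac1{y_N}\ge\frac{\rho^{-N}}h-K\sum_{k=0}^{N-1}\rho^{-k}.
\]
If $\rho>1$, the sum is bounded, so $\rho^{-N}\le C\beta^2$ and $s^{-N}\le C\beta^{2/\alpha}$. If $\rho=1$, we get $KN\ge1/\beta-1/\delta$. Inserting these bounds in \eqref{upperN} completes the proof.
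\end{proof}

\section{Fractional moment, size bias and upper bounds on $p$}\label{sec:up}

By \eqref{sandwich},
\begin{equation}\label{criterion}
u_n^2\le\frac1{3b}\quad\Longrightarrow\quad F(\beta)\ge s^{-n}.
\end{equation}
To make $u_n$ small, it is enough to find a statistic that distinguishes $Q$ from the size-biased measure $W_n\,dQ$. Size bias was applied to polymers in \cite{Birk}, and the approach through a statistic is that of \cite{BCT,BTZ}. The next inequality is known. See \cite[Lemma 3.2]{BTZ} for its use with polymers, and \cite{Nish} for a sharp form.

\begin{lemma}\label{test}
Let $W>0$ have mean one, and let $d\tQ=W\,dQ$. If $T$ is square integrable under $Q$ and $\tQ$, and $m:=\tQ T-QT>0$, then
\[
\big(Q\sqrt W\big)^2\le\frac{2(\var_QT+\var_{\tQ}T)}{m^2}.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, applied to each term,
\[
m\,Q\sqrt W=Q\big[\sqrt W(T-QT)\big]-Q\big[\sqrt W(T-\tQ T)\big]
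\le(\var_QT)^{1/2}+(\var_{\tQ}T)^{1/2}.\qedhere
\]
\end{proof}

In our statistic, a site of $V_i$ gets the weight $b^{-i}$, which is the fraction of paths that visit it. These weights are also those of the inhomogeneous tilts in \cite{L,LM}.

\begin{proposition}\label{half}
For all $\beta>0$ and $n\ge1$,
\[
u_n^2\le\frac1{\tau^2G_n},\qquad\text{where}\quad G_n=\frac{s-1}s\sum_{i=1}^n\rho^i .
\]
\end{proposition}

\begin{proof}
Take
\[
T=\sum_{i=1}^nb^{-i}\sum_{z\in V_i}\ind_{\{A_z>1\}} .
\]
The measure $d\tQ=W_n\,dQ$ is the average over $g\in\Gamma_n$ of the product measures $dQ_g=\prod_{z\in g}A_z\,dQ$. Passing from $Q$ to $Q_g$ raises the probability of $\{A_z>1\}$ by $Q[(A-1)\ind_{\{A>1\}}]=\tau$ if $z\in g$, and leaves it unchanged otherwise. So, by \eqref{count},
\[
Q_gT-QT=\tau\sum_{i=1}^nb^{-i}|g\cap V_i|=\tau G_n .
\]
Under $Q$ and under each $Q_g$ the indicators are independent. The variance of $T$ is therefore at most $\frac14\sum_{i\le n}b^{-2i}|V_i|=G_n/4$. Since $Q_gT$ does not depend on $g$, the same bound holds under the average $\tQ$. Now apply Lemma \ref{test} with $m=\tau G_n$.
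\end{proof}

\begin{proof}[Proof of the lower bounds on $F$ in Theorem \ref{main}]
By \eqref{criterion} and Proposition \ref{half}, $F(\beta)\ge s^{-n}$ as soon as $G_n\ge3b/\tau^2$.

If $b\le s$, then $G_n\ge n/2$, so we may take $n=\lceil6b/\tau^2\rceil$. This shows that $F(\beta)>0$ for all $\beta>0$. With \eqref{site}, it also gives the lower bound in (iii).

If $b<s$, then $G_n\ge\rho^n/2$. Let $n$ be the least integer with $\rho^n\ge6b/\tau^2$, which is positive since $\tau\le1$. Then
\[
F(\beta)\ge s^{-n}\ge s^{-1}\Big(\frac{\tau^2}{6b}\Big)^{1/\alpha},
\]
and \eqref{site} gives the lower bound in (ii).
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
The same estimates give the criterion in terms of the limit $W_\infty$ of the positive martingale $(W_n)$. If $b\le s$, then $u_n\to0$, so $W_\infty=0$ almost surely by Fatou's lemma. If $b>s$ and $\beta$ is small, then $\sup_n\ell_n<\infty$, so $W_\infty>0$ almost surely, again by Fatou's lemma.
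\end{rem}

\section{The marginal case $b=s$}\label{sec:marg}

In this section $b=s$ and $\beta$ is small. We show that \eqref{upperN} is sharp up to a constant. Marginal problems call for nonlinear statistics, as in \cite{GLTm,BL}, and a statistic built from partition functions of blocks is used in \cite{BCT}. Here we build one with the recursion \eqref{rec} itself.

\subsection{Propagating a statistic}

Let $\varepsilon\in(0,1]$. Consider a pair $(X,Y)$ of variables of mean one, with $X>0$ and $m:=Q[XY]-1\ge0$. We call it \emph{$\varepsilon$-regular with shift $m$} if the variance of $Y$ is at most $\varepsilon m$ under $Q$, and at most $2\varepsilon m$ under $X\,dQ$. When $m>0$, Lemma \ref{test} then gives
\begin{equation}\label{reg}
\big(Q\sqrt X\big)^2\le6\varepsilon/m .
\end{equation}

\begin{lemma}\label{prop}
Let $(X_j,Y_j)$ be finitely many independent $\varepsilon$-regular pairs with shifts $m_j$, and suppose that $M:=\prod_j(1+m_j)-1\le1/8$. Then the average of $b$ independent copies of $(\prod_jX_j,\prod_jY_j)$ is $\varepsilon$-regular with shift $M/b$.
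\end{lemma}

\begin{proof}
Let $Y=\prod_jY_j$. Expanding the product and using $\varepsilon\le1$,
\[
\var_QY\le\prod_j(1+\varepsilon m_j)-1\le\varepsilon M .
\]
Under $\prod_jX_j\,dQ$, the $Y_j$ are independent with means $1+m_j$. So $Y$ has mean $1+M$, and its variance is at most
\begin{align*}
\prod_j\big((1+m_j)^2+2\varepsilon m_j\big)-(1+M)^2
&\le\varepsilon\Big[\prod_j\big((1+m_j)^2+2m_j\big)-(1+M)^2\Big]\\
&\le\varepsilon\big[(1+M)^4-(1+M)^2\big]\le3\varepsilon M .
\end{align*}
We used $(1+m)^2+2m\le(1+m)^4$, and then $(1+M)^2(2+M)\le3$.

Let $(\bar X,\bar Y)$ be the average of the $b$ copies. Then $\var_Q\bar Y\le\varepsilon M/b$. The measure $\bar X\,dQ$ is the average of $b$ measures, each of which biases one copy only. Under each of them, $\bar Y$ has the same mean $1+M/b$, and variance at most
\[
\frac{(b-1)\varepsilon M+3\varepsilon M}{b^2}\le\frac{2\varepsilon M}b .
\]
The same therefore holds under $\bar X\,dQ$.
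\end{proof}

\subsection{The matching bound}

\begin{proposition}\label{match}
For all small $\beta$, we have $F(\beta)\ge C^{-1}s^{-N(\beta)}$.
\end{proposition}

\begin{proof}
Dominated convergence, as for \eqref{site}, gives $Q[A(A-1)^2]\sim\beta^2\sim\sigma^2$. Hence $(A,A)$ is $1$-regular with shift $\sigma^2$ for small $\beta$. We start from $(W_0,W_0)=(1,1)$ and apply Lemma \ref{prop} to \eqref{rec}. For $j<N$ the condition $M=bv_j\le1/8$ holds, so $(W_j,W_j)$ is $1$-regular with shift $v_j$.

Take $n=N-1$. By \eqref{quad}, $\delta<(1+K)v_n+K\beta^2$. So $v_n\ge c:=\delta/(2+2K)$ for small $\beta$.

We now damp the statistic. Fix $\varepsilon=\delta/(18b)$ and put $Y_0=1+\varepsilon(W_n-1)$. The pair $(W_n,Y_0)$ is $\varepsilon$-regular with shift $m_0=\varepsilon v_n\in[\varepsilon c,\delta)$. The pair $(A,1)$ is $\varepsilon$-regular with shift $0$. Define
\[
m_{j+1}=\frac{(1+m_j)^s-1}s\ge m_j+\frac{m_j^2}2,
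\]
and let $k$ be the first index with $m_k\ge\delta$. Then $k\le1+2\delta/(\varepsilon c)^2$, a bound that does not depend on $\beta$.

For $j<k$ we have $(1+m_j)^s-1\le e^{s\delta}-1\le1/8$. So $k$ further applications of Lemma \ref{prop} to \eqref{rec} produce an $\varepsilon$-regular pair with shift $m_k$, whose first coordinate has the law of $W_{n+k}$. By \eqref{reg}, $u_{n+k}^2\le6\varepsilon/\delta=1/(3b)$. Then \eqref{criterion} gives $F(\beta)\ge s^{-n-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By \eqref{upperN} and Proposition \ref{match}, it is enough to show that $\beta N(\beta)\to\kappa_s$. This concerns only the recursion \eqref{var}, which depends on the environment through $\sigma^2$ alone. Since $\sigma\sim\beta$, we may assume that $\omega$ is Gaussian. Then $\sigma^2=e^{\beta^2}-1$, and $v_n(\beta)$ increases with $\beta$.

We use the following result of Alberts, Clark and Koci\'c \cite[Theorem 2.5]{ACK}. For $b=s$ and fixed $x>0$, as $n\to\infty$, the variance $v_n(x/n)$ tends to $0$ if $x\le\kappa_s$ and to $\infty$ if $x>\kappa_s$.

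If $x<\kappa_s$ and $n=\lfloor x/\beta\rfloor$, then $v_n(\beta)\le v_n(x/n)\to0$, so $N(\beta)>n$ for small $\beta$. If $x>\kappa_s$ and $n=\lceil x/\beta\rceil$, then $v_n(\beta)\ge v_n(x/n)\to\infty$, so $N(\beta)\le n$ for small $\beta$. Letting $x\to\kappa_s$ from both sides ends the proof.
\end{proof}

\end{document}
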